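\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Outer}{\mathsf{Outer}}
\newcommand{\Inner}{\mathsf{Inner}}
\newcommand{\Samp}{\mathsf{Samp}}

\title{Curve Samplers of Optimal Degree and Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A curve sampler estimates the average of a function on $\F_q^m$ from its values along one random low-degree curve. For domain size $N=q^m$ and confidence error $\delta$, it needs $\Omega(\log N+\log(1/\delta))$ random bits and curves of degree $\Omega(1+\log_q(1/\delta))$. Guo, continuing work of Ta-Shma and Umans, met the first bound explicitly with curves of degree $(m\log_q(1/\delta))^{O(1)}$, and asked for an explicit sampler that meets both.

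We construct such a sampler. Its curves have degree $O(1+\log_q(1/\delta))$, and it uses $\log N+O(\log(1/\delta)+\log q)$ random bits. For accuracy error $\epsilon$ and any fixed $\gamma>0$, it works over every field of size at least $C_\gamma(\epsilon^{-2}\log(1/\delta))^{1+\gamma}$, a threshold that is nearly optimal and independent of $m$. The main step shows that the failure of a random flat to sample an arbitrary function is witnessed by a polynomial equation over a quadratic extension. This lets us replace independence by a dimension argument.
\end{abstract}

\section{Introduction}

The average of a bounded function on a large domain can be estimated from a few random points. Algebraic applications often need these points to lie on a low-degree curve in $\F_q^m$, so that a multivariate polynomial restricts to a univariate polynomial that can be decoded. Examples include local decoding of Reed--Muller codes \cite{STV01} and algebraic extractors, condensers and pseudorandom generators \cite{SU05,TU06}.

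Two costs matter in these applications. The number of random bits determines how many curves there are. The degree of the curve multiplies the degree of every polynomial restricted to it. A uniformly random curve of degree $O(k)$ achieves confidence error $q^{-k}$ over a large enough field, and this degree is optimal. But describing such a curve takes $\Theta(mk)$ field elements, whereas a probabilistic argument shows that a subfamily indexed by $O(m+k)$ field elements does equally well. In this paper we exhibit such a subfamily.

\subsection{Previous work}

Write $N=q^m$ for the domain size, $\epsilon$ for the accuracy error and $\delta$ for the confidence error. Without the curve requirement, explicit samplers with optimal randomness go back to Zuckerman \cite{Zuc97}. For $\delta\le\epsilon$ and any fixed $\gamma>0$, Xun and Zuckerman \cite{XZ25} achieve $\log N+O(\log(1/\delta))$ random bits with $O((\epsilon^{-2}\log(1/\delta))^{1+\gamma})$ samples. Small families of lines were constructed for low-degree testing \cite{BSVW03,MR08}, but lines only reach confidence error $q^{-O(1)}$.

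Ta-Shma and Umans \cite{TU06} posed the problem of derandomizing curves of higher degree. The two results closest to ours are the following.
\begin{itemize}
\item For $\delta=N^{-\Theta(1)}$, one construction in \cite{TU06} has degree $(\log(1/\delta))^{O(1)}$ and randomness $O(\log N+\log(1/\delta)(\log\log N)^{1+\gamma})$.
\item For $q\ge(m\log(1/\delta)/\epsilon)^{\Theta(1)}$, Guo \cite{Guo13} obtains randomness $O(\log N+\log(1/\delta))$ and degree $(m\log_q(1/\delta))^{O(1)}$.
\end{itemize}

Guo also proves that the degree must be $\Omega(1+\log_q(1/\delta))$ when $m\ge2$ and $\epsilon<1/2$ \cite[Appendix~B]{Guo13}. He leaves open whether this degree and optimal randomness can be attained together. For $m\ge2$ and small $\epsilon,\delta$, the general lower bounds for samplers \cite{CEG95} force $q=\Omega(\epsilon^{-2}\log(1/\delta))$ and at least $\log N+\log(1/\delta)-\log q-O(1)$ random bits.

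\subsection{Main results}

We answer Guo's question affirmatively. Our sampler also handles real-valued tests that vary from one sample to the next, so we state the definitions in that generality.

\paragraph{Samplers.}
A \emph{test} on a finite set $\mathcal M$ is a function $\phi:\mathcal M\to[0,1]$, and $\mu(\phi)$ denotes its average. Probabilities and expectations refer to uniform choices.

\begin{defn}[sampler]
A map $S:\mathcal N\times\mathcal D\to\mathcal M$ is a \emph{strong $(\epsilon,\delta)$ sampler} if every family of tests $(\phi_y)_{y\in\mathcal D}$ satisfies
\[
\Pr_{x\in\mathcal N}\Big[\,\big|\E_{y\in\mathcal D}[\phi_y(S(x,y))-\mu(\phi_y)]\big|>\epsilon\Big]\le\delta .
\]
It is an \emph{$(\epsilon,\delta)$ sampler} if this holds whenever all the $\phi_y$ are equal. It uses $\log|\mathcal N|$ random bits and $|\mathcal D|$ samples.
\end{defn}

\begin{defn}[curve sampler]
A sampler with $\mathcal D=\F_q$ and $\mathcal M=\F_q^m$ is a \emph{curve sampler of degree $t$} if, for each $x$, every coordinate of $S(x,y)$ is a polynomial in $y$ of degree at most $t$.
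\end{defn}

\begin{thm}[main]\label{thm:main}
Let $\gamma\in(0,1]$, $\epsilon\in(0,1)$, $\delta\in(0,1/2]$ and $m\ge1$. Let $q$ be a prime power with
\[
q\ge\left(\frac{300\log(1/\delta)}{\gamma\epsilon^2}\right)^{1+\gamma},
\]
and put $k=\lceil(1+1/\gamma)\log_q(1/\delta)\rceil$. There is an explicit strong $(\epsilon,\delta)$ curve sampler for $\F_q^m$ of degree $20k=O_\gamma(1+\log_q(1/\delta))$ that uses at most
\[
(m+465k)\log q=\log N+O_\gamma(\log(1/\delta)+\log q)
\]
random bits.
\end{thm}

For fixed $\gamma$, the degree and the randomness are both optimal up to constant factors. The coefficient of $\log N$ is $1$, and the field size is optimal apart from the exponent $1+\gamma$. In particular, the parameters of \cite{XZ25} quoted above can be attained by points on a curve of asymptotically minimal degree.

Theorem~\ref{thm:main} comes from a single family of curves that does not depend on $\epsilon$. Up to the constant $100$, this family obeys the usual moment bound for uniformly random curves of degree $2k-1$.

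\begin{thm}\label{thm:general}
Let $m,k\ge1$ be integers and let $q>100k$ be a prime power. There is an explicit polynomial map $\Samp_{m,k,q}:\F_q^n\times\F_q\to\F_q^m$, with $n\le m+465k$, that is a strong
\[
\left(\epsilon,\ \Big(\frac{100k}{\epsilon^2q}\Big)^{k}\right)
\]
sampler for every $\epsilon>0$. It has degree at most $5$ in its first argument and at most $20k$ in its second.
\end{thm}

Here \emph{explicit} means that, after deterministic preprocessing in time $\mathrm{poly}(q)$ to set up the fields, each of the $q$ samples is computable in time $\mathrm{poly}(m,k,\log q)$. We have not optimized the constants.

In the parameter range common in applications, Theorem~\ref{thm:main} specializes as follows. The degree bound proved in \cite{Guo13} for this range is $m^{4+o(1)}$.

\begin{cor}
Let $N=q^m$, $\epsilon=(\log N)^{-\Theta(1)}$ and $\delta=N^{-\Theta(1)}$, with $q=(\log N)^{\Theta(1)}$ sufficiently large. There is an explicit $(\epsilon,\delta)$ curve sampler for $\F_q^m$ with $O(\log N)$ random bits and degree $O(m)=O(\log N/\log\log N)$.
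\end{cor}

Two refinements remain open. First, \cite{Guo13} also asks for randomness within a factor arbitrarily close to $1$ of the optimum. We obtain this when $\log(q/\delta)=o(\log N)$, but not in general, because our coefficient of $\log(1/\delta)$ is a large constant. Second, Theorem~\ref{thm:general} with $k=\lceil\log(1/\delta)\rceil$ applies to fields of the optimal size $O(\epsilon^{-2}\log(1/\delta))$. There it loses a factor $\log q$ in the degree and in the coefficient of $\log(1/\delta)$.

\subsection{Techniques}

\paragraph{The method of multiplicities.}
Let $K$ be a field of size $Q$, and let $B\subseteq K^k$ miss an $\eta$ fraction of the space. We encode a line $u+Kv$ as the point $u+\theta v$ over the quadratic extension $K(\theta)$. All lines contained in $B$ then lie on one hypersurface of degree about $Qk^2/\eta$, which is small compared with the new field size $Q^2$. The interpolation with multiplicities comes from \cite{DKSS13}, and treating a flat as a point over a larger field comes from the Kakeya bound of Kopparty, Lev, Saraf and Sudan \cite{KLSS11}. To pass from sampling error to containment we restrict to random subflats, following Dhar and Dvir \cite{DD24}. Those works bound the sizes of sets or count bad subspaces. We use the hypersurface itself, as a means of derandomization.

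\paragraph{Rank extractors.}
We evaluate a folded Reed--Solomon code \cite{GR08} at a position $y$, as do the condensers in \cite{GUV09,Guo13}. By the folded Wronskian argument of Guruswami and Kopparty \cite{GK16}, every large subspace is mapped onto the whole output space at almost every position. Guo, Volk, Jalan and Zuckerman \cite{GVJZ23} observed that such a property passes from subspaces to varieties through tangent spaces. Hence the messages that meet a prescribed hypersurface at many positions form a variety of small dimension, and B\'ezout's inequality shows that they are rare.

\paragraph{Angles between invariant subspaces.}
To remove the dependence on $m$, we average over four one-parameter groups of elementary affine maps. The analysis is an instance of the angle criterion for property~(T) \cite{DJ02,EJ10,Kas11}. We include a proof of the case we need.

\subsection{Sketch of the construction}

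As in \cite{BR94,TU06,Guo13}, an outer sampler selects a manifold and an inner sampler selects a curve in its parameter space. Neither of ours is recursive, so degrees are multiplied only a bounded number of times.

The outer sampler uses $m+O(k)$ random field elements to select a quadratic map $\F_q^{12k}\to\F_q^m$. The inner sampler identifies $\F_q^{12k}$ with $K^k$, where $K=\F_{q^{12}}$. It draws seven polynomials $f_0,f_1,f_2,f_3,g_1,g_2,g_3$ of degree $O(k)$ over $K$, and outputs the curve
\[
y\longmapsto\Big(f_0(\zeta^iy)+\sum_{j=1}^3g_j(y)f_j(\zeta^iy)\Big)_{0\le i<k},
\]
where $\zeta$ generates $K^\times$. At each $y$, the $f_j$ determine a flat of dimension at most three, and the $g_j$ choose a point on it. We show that, with probability $1-q^{-\Omega(k)}$, all but $O(k)$ of these flats sample their tests accurately. The chosen points are $2k$-wise independent, so a moment bound completes the analysis.

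\paragraph{Outline.}
Section~\ref{sec:prelim} collects standard tools. Sections~\ref{sec:outer} and~\ref{sec:inner} treat the outer and inner samplers and can be read independently. Section~\ref{sec:together} combines them.

\section{Preliminaries}\label{sec:prelim}

Unmarked logarithms have base $2$. The density of a subset $B$ of a finite set is denoted by $\mu(B)$. For a field $F$, we write $F[Y]_{<r}$ for the polynomials of degree less than $r$, and identify this space with $F^r$.

\paragraph{Extension fields.}
Expanding in an $\F_q$-basis turns a polynomial map over an extension of $\F_q$ into a polynomial map over $\F_q$. Each variable is replaced by a linear form in its coordinates, so the degree in any group of variables does not increase (compare \cite[Lemma~2.1]{Guo13}). An extension of degree $b$ can be constructed deterministically in time $\mathrm{poly}(q,b)$ \cite{Sho90}.

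\paragraph{Limited independence.}
We use the following form of the tail bound of \cite{BR94}. It is proved in Appendix~\ref{app:tail}.

\begin{lem}\label{lem:tail}
If $X_1,\dots,X_q$ take values in $[0,1]$ and are $2k$-wise independent, then for every $\epsilon>0$,
\[
\Pr\Big[\Big|\sum_i(X_i-\E X_i)\Big|>\epsilon q\Big]\le\Big(\frac{k}{\epsilon^2q}\Big)^k .
\]
\end{lem}

\paragraph{Varieties.}
Varieties are affine and are taken over an algebraically closed field. We need two textbook facts about an irreducible variety $Z$, both valid in every characteristic \cite{Har77,Sha13}.
\begin{itemize}
\item[(V1)] $Z$ has a smooth point $p$. The tangent space $T_pZ$ has dimension $\dim Z$ and equals the tangent cone. Thus, if a nonzero polynomial $G$ vanishes on $Z$, then the lowest nonzero homogeneous part of $v\mapsto G(p+v)$ vanishes on $T_pZ$.
\item[(V2)] (B\'ezout's inequality.) If $G$ has degree at most $D$ and does not vanish identically on $Z$, then every component of $Z\cap\{G=0\}$ has dimension $\dim Z-1$, and the degrees of these components sum to at most $D\deg Z$.
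\end{itemize}
The next estimate is a standard consequence of (V2) that goes back to \cite{HS80}. Appendix~\ref{app:omitted} gives the derivation.

\begin{lem}\label{lem:count}
Let $L$ be a finite field and $D\ge1$. If $X\subseteq\overline L^{\,r}$ is the common zero set of polynomials of degree at most $D$ and $\dim X\le e$, then $|X\cap L^r|\le D^r|L|^e$.
\end{lem}

\section{Outer sampler}\label{sec:outer}

Let $F$ be a finite field with $|F|\ge36$, let $\ell\ge1$, and put $V=(F^\ell)^3$. We construct a sampler for $V$ whose randomness is one point of $V$ and whose samples are indexed by $F^4$.

\subsection{Elementary maps}

Let $e_1$ be the first standard basis vector of $F^\ell$, and let $\sigma$ be the cyclic shift of coordinates. For $a\in F$, define affine permutations $T_i(a)$ of $V$, each of which changes one block of $w=(w_1,w_2,w_3)$:
\[
\begin{aligned}
T_1(a)&:\ w_1\leftarrow w_1+aw_2, &\qquad T_2(a)&:\ w_2\leftarrow w_2+aw_3,\\
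T_3(a)&:\ w_3\leftarrow w_3+a\sigma w_1, & T_4(a)&:\ w_1\leftarrow w_1+ae_1 .
\end{aligned}
\]
They satisfy $T_i(a)T_i(b)=T_i(a+b)$. Let $\Gamma$ be the group they generate.

\begin{lem}\label{lem:transitive}
$\Gamma$ acts transitively on $V$.
\end{lem}

\begin{proof}
Let $U$ be the set of $v\in V$ such that $\Gamma$ contains the translation by $av$ for every $a\in F$. This is a subspace containing $(e_1,0,0)$. By conjugation it is invariant under the linear maps $T_i(1)$ for $i\le3$, and hence under $T_i(1)-I$. Taking $i=3,2,1$ in turn, we see that if $(u,0,0)\in U$, then $U$ also contains $(0,0,\sigma u)$, $(0,\sigma u,0)$ and $(\sigma u,0,0)$. Therefore $U=V$.
\end{proof}

Give the complex functions on $V$ the norm $\|\psi\|^2=\E_w|\psi(w)|^2$. The group $\Gamma$ acts unitarily on them by $(T\psi)(w)=\psi(T^{-1}w)$. The operator $A_i=\E_aT_i(a)$ is the orthogonal projection onto the functions fixed by all $T_i(a)$. Put $R_i=I-A_i$ and $\rho=|F|^{-1/2}$, and let $\succeq$ denote the positive semidefinite order.

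\begin{lem}\label{lem:angle}
For $i\ne j$ we have $\|A_iA_j-A_jA_i\|\le2\rho$ and $R_iR_j+R_jR_i\succeq-\rho(R_i+R_j)$.
\end{lem}

\begin{proof}
Adjoin a coordinate $w_0=1$, so that $T_i(a)$ is a matrix $I+aN_i$. Each $N_i$ reads one block and writes to another. For $i=1,2,3,4$ the patterns are $2\to1$, $3\to2$, $1\to3$ and $0\to1$. Hence $N_i^2=0$. No two patterns are reverses of each other, so we may assume $N_jN_i=0$ after interchanging $i$ and $j$ if necessary. The matrices $C(c)=I+cN_iN_j$ then satisfy $C(c)C(c')=C(c+c')$, commute with all $T_i(a)$ and $T_j(b)$, and obey
\[
T_i(a)T_j(b)=T_j(b)T_i(a)C(ab).
\]
In particular they belong to $\Gamma$.

The function space is an orthogonal sum of subspaces on which $C(c)$ acts as a scalar $\chi(c)$, where $\chi$ is an additive character of $F$. These subspaces are invariant under $T_i(a)$ and $T_j(b)$, so we may work in one of them. If $\chi$ is trivial, then $A_i$ and $A_j$ commute and both claims hold.

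Suppose that $\chi$ is nontrivial. For $a\ne0$, choose $b$ with $\chi(ab)\ne1$. Then
\[
A_jT_i(a)A_j=A_jT_i(a)T_j(b)A_j=\chi(ab)\,A_jT_i(a)A_j,
\]
so $A_jT_i(a)A_j=0$. Averaging over $a\in F$ gives $A_jA_iA_j=A_j/|F|$. Thus $\|A_iA_j\|\le\rho$, which proves the first claim.

By Jordan's lemma on two projections, the subspace splits orthogonally into invariant lines, and invariant planes on which both projections have rank one. On a line the projections commute. On a plane their ranges are spanned by unit vectors whose inner product has modulus at most $\rho$. The same is then true of the ranges of $R_i$ and $R_j$. For $\psi$ in that plane,
\[
2|\langle R_i\psi,R_j\psi\rangle|\le2\rho\|R_i\psi\|\|R_j\psi\|\le\rho\,\langle(R_i+R_j)\psi,\psi\rangle .
\]
This proves the second claim.
\end{proof}

\subsection{Construction of the outer sampler}

\begin{defn}[outer sampler]
Define $\Outer:V\times F^4\to V$ by
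\[
\begin{aligned}
\Outer(w,a)&=T_4(a_4)T_3(a_3)T_2(a_2)T_1(a_1)w\\
&=\big(w_1+a_1w_2+a_4e_1,\ \ w_2+a_2w_3,\ \ w_3+a_3\sigma(w_1+a_1w_2)\big).
\end{aligned}
\]
\end{defn}

\begin{thm}\label{thm:outer}
The map $\Outer$ has degree $1$ in $w$ and degree $2$ in $a$. For every $\epsilon>0$ it is an $\big(\epsilon,144/(\epsilon^2|F|)\big)$ sampler.
\end{thm}

\begin{proof}
The degrees can be read from the formula. Put $H=R_1+R_2+R_3+R_4$. By Lemma~\ref{lem:angle},
\[
H^2=H+\sum_{i<j}(R_iR_j+R_jR_i)\succeq(1-3\rho)H\succeq\tfrac12H .
\]
So every nonzero eigenvalue of $H$ is at least $1/2$. The kernel of $H$ consists of the $\Gamma$-invariant functions, which are constant by Lemma~\ref{lem:transitive}.

Let $A=A_1A_2A_3A_4$. Commuting $R_i$ past $A_1,\dots,A_{i-1}$ and using $R_iA_i=0$ gives $\|R_iA\|\le2(i-1)\rho$. Hence $\|HA\|\le12\rho$.

Given a test $\phi$, put $\psi=\phi-\mu(\phi)$, so that $\|\psi\|\le1/2$. The function $A\psi$ has mean zero, and therefore
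\[
\|A\psi\|\le2\|HA\psi\|\le12\rho .
\]
Since $(A\psi)(w)=\E_a\phi(\Outer(w,a))-\mu(\phi)$, Chebyshev's inequality finishes the proof.
\end{proof}

\section{Inner sampler}\label{sec:inner}

Throughout this section $q>100k$, and
\[
Q=q^{12},\qquad K=\F_Q,\qquad L=\F_{Q^2}=K\oplus\theta K,\qquad r=8k .
\]
Fix a generator $\zeta$ of $K^\times$ and an algebraic closure $\Kb\supseteq L$. For $y\in\F_q$, define the linear map
\[
E_y:\Kb[Y]_{<r}\to\Kb^{\,k},\qquad E_yf=\big(f(y),f(\zeta y),\dots,f(\zeta^{k-1}y)\big).
\]
Its matrix has entries in $K$.

\subsection{Avoiding hypersurfaces}

We first show that, for any prescribed hypersurfaces of moderate degree, few polynomials $f$ have $E_yf$ on the $y$-th hypersurface for many $y$. The linear statement behind this follows the argument of \cite{GK16}.

\begin{lem}\label{lem:rank}
Let $U\subseteq\Kb[Y]_{<r}$ be a subspace of dimension at least $2k$. Then $E_y(U)\ne\Kb^{\,k}$ for fewer than $2r$ values $y\in\F_q$.
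\end{lem}

\begin{proof}
Choose monic polynomials $u_1,\dots,u_{2k}\in U$ of distinct degrees $d_1,\dots,d_{2k}$, and let
\[
G(Y)=\det\big(u_j(\zeta^iY)\big)_{0\le i<2k,\ 1\le j\le2k}.
\]
The coefficient of $Y^{d_1+\dots+d_{2k}}$ is the Vandermonde determinant of the elements $\zeta^{d_j}$. These are distinct because $r<Q-1$. So $G$ is nonzero, and $\deg G\le2k(r-1)$.

Suppose that $y\ne0$ and $E_y(U)\ne\Kb^{\,k}$. Then the $k$ rows $(u_j(\zeta^iy))_j$, $0\le i<k$, are linearly dependent. For each $0\le s\le k$, they all occur in the matrix defining $G(\zeta^{-s}y)$, so $G(\zeta^{-s}y)=0$.

The order of $\zeta$ in $K^\times/\F_q^\times$ is $(Q-1)/(q-1)>k$. Hence the elements $\zeta^{-s}y$ with $0\le s\le k$ and $y\in\F_q^\times$ are all distinct. There are thus at most $2k(r-1)/(k+1)<2r-2$ exceptional nonzero values of $y$, and $y=0$ adds at most one.
\end{proof}

\begin{lem}\label{lem:hypersurface}
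Let $D\ge1$. For each $y\in\F_q$, let $P_y$ be a nonzero $k$-variate polynomial over $L$ of degree at most $D$. The number of $f\in L[Y]_{<r}$ such that $P_y(E_yf)=0$ for at least $2r$ values of $y$ is at most
\[
q^{2r}D^r|L|^{2k}.
\]
\end{lem}

\begin{proof}
Fix $J\subseteq\F_q$ of size $2r$, and consider
\[
X_J=\{f\in\Kb[Y]_{<r}:\ P_y(E_yf)=0\text{ for all }y\in J\}.
\]
We claim that $\dim X_J<2k$. Otherwise, take an irreducible component $Z$ of dimension at least $2k$ and a smooth point $p$ of $Z$. By Lemma~\ref{lem:rank}, some $y\in J$ has $E_y(T_pZ)=\Kb^{\,k}$.

Let $P^*$ be the lowest nonzero homogeneous part of $w\mapsto P_y(E_yp+w)$. By surjectivity, $P^*\circ E_y$ does not vanish identically on $T_pZ$. In particular it is nonzero, so it is the lowest homogeneous part of $v\mapsto P_y(E_y(p+v))$. But $P_y\circ E_y$ vanishes on $Z$, which contradicts (V1).

Lemma~\ref{lem:count} now gives $|X_J\cap L[Y]_{<r}|\le D^r|L|^{2k}$. There are at most $q^{2r}$ choices of $J$.
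\end{proof}

\subsection{From arbitrary tests to hypersurfaces}

The next lemma supplies the hypersurfaces. It assumes nothing about the set $B$ except its size.

\begin{lem}\label{lem:lines}
Let $0<\eta\le1$, let $B\subseteq K^k$ have density at most $1-\eta$, and let $M\ge k^2/\eta$ be an integer. There is a nonzero $k$-variate polynomial $P$ over $K$, of degree less than $QM$, such that for all $u,v\in K^k$,
\[
u+Kv\subseteq B\quad\Longrightarrow\quad P(u+\theta v)=0 .
\]
\end{lem}

\begin{proof}
A polynomial $P$ vanishes at $b$ with multiplicity at least $M$ if $P(b+W)$ has no monomial in $W$ of degree less than $M$. This amounts to $\binom{M-1+k}{k}$ homogeneous linear conditions on $P$. The polynomials of degree less than $QM$ form a space of dimension $\binom{QM-1+k}{k}$, and
\[
\frac{\binom{QM-1+k}{k}}{\binom{M-1+k}{k}}
=\prod_{i=0}^{k-1}\frac{QM+i}{M+i}
\ge Q^k\prod_{i=0}^{k-1}\Big(1-\frac iM\Big)
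>Q^k\Big(1-\frac{k^2}{M}\Big)\ge|B| .
\]
So some nonzero $P$ of degree less than $QM$ vanishes with multiplicity at least $M$ at every point of $B$.

If $u+Kv\subseteq B$, then the univariate polynomial $P(u+\Lambda v)$ is divisible by $(\Lambda-\lambda)^M$ for every $\lambda\in K$. Its degree is less than $QM$, so it is the zero polynomial. Substitute $\Lambda=\theta$.
\end{proof}

For $f=(f_0,f_1,f_2,f_3)\in(K[Y]_{<r})^4$ and $z\in K^3$, write
\[
z\cdot f=z_1f_1+z_2f_2+z_3f_3,\qquad f[z]=f_0+z\cdot f .
\]
For each $y$, the map $z\mapsto E_yf[z]$ parametrizes a flat in $K^k$, possibly of dimension less than three. The following lemma is the central step of the paper.

\begin{lem}\label{lem:flats}
Let $(\phi_y)_{y\in\F_q}$ be tests on $K^k$. With probability at least $1-4q^{-8k}$ over $f\in(K[Y]_{<r})^4$, fewer than $4r$ values of $y$ satisfy
\[
\big|\E_{z\in K^3}\,\phi_y(E_yf[z])-\mu(\phi_y)\big|>1/q .
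\]
\end{lem}

\begin{proof}
Put $\eta=1/(2q)$ and $\mu_y=\mu(\phi_y)$. Call $y$ \emph{heavy} for $f$ if $\E_z\phi_y(E_yf[z])>\mu_y+2\eta$. Let $\mathcal H$ be the set of $f$ with at least $2r$ heavy values. It suffices to prove $\mu(\mathcal H)\le2q^{-8k}$, since the same bound for the tests $1-\phi_y$ handles deviations in the other direction.

For $h_2,h_3\in K[Y]_{<r}$, define
\[
B_y(h_2,h_3)=\Big\{w\in K^k:\ \E_{s,s'\in K}\,\phi_y(w+sE_yh_2+s'E_yh_3)\ge\mu_y+\eta\Big\}.
\]
If $\mu_y+\eta>1$, this set is empty. Otherwise we apply Markov's inequality to the expectation above, which is a nonnegative function of $w$ with mean $\mu_y$. It shows that the set has density at most $\mu_y/(\mu_y+\eta)\le1-\eta$.

Let $\mathcal C$ be the set of $h=(h_0,h_1,h_2,h_3)\in(K[Y]_{<r})^4$ such that
\begin{equation}\label{eq:contain}
E_yh_0+K\,E_yh_1\subseteq B_y(h_2,h_3)
\end{equation}
for at least $2r$ values of $y$. We bound $\mu(\mathcal C)$ and then compare $\mathcal H$ with $\mathcal C$.

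\medskip\noindent\emph{Step 1: $\mu(\mathcal C)\le q^{-8k}$.}
Fix $h_2,h_3$. Apply Lemma~\ref{lem:lines} to each $B_y(h_2,h_3)$ with $M=q^3\ge2qk^2$. We get nonzero polynomials $P_y$ of degree less than $q^3Q$, independent of $h_0$ and $h_1$, such that \eqref{eq:contain} implies
\[
P_y\big(E_y(h_0+\theta h_1)\big)=0 .
\]
For uniform $h_0,h_1$, the polynomial $h_0+\theta h_1$ is uniform in $L[Y]_{<r}$. By Lemma~\ref{lem:hypersurface},
\[
\Pr_{h_0,h_1}[h\in\mathcal C]\le\frac{q^{2r}(q^3Q)^rQ^{4k}}{Q^{2r}}=q^{5r}Q^{4k-r}=q^{40k-48k}=q^{-8k}.
\]

\medskip\noindent\emph{Step 2: $\mu(\mathcal H)\le2\mu(\mathcal C)$.}
For $\omega=(a,b,c,d)\in(K^3)^4$, let
\[
f^\omega=(f[a],\ b\cdot f,\ c\cdot f,\ d\cdot f).
\]
Call $\omega$ a \emph{frame} if $b,c,d$ are linearly independent. For a frame, $f\mapsto f^\omega$ is a bijection of $(K[Y]_{<r})^4$. A uniform $\omega$ fails to be a frame with probability at most $Q^{-3}+Q^{-2}+Q^{-1}\le2/Q$.

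Fix $f\in\mathcal H$, choose $\omega$ uniformly from $(K^3)^4$, and put $h=f^\omega$. Consider a heavy $y$ and an element $\lambda\in K$. The $Q^2$ points $a+\lambda b+sc+s'd$, indexed by $(s,s')\in K^2$, are uniform in $K^3$ and pairwise independent. Moreover,
\[
f[a+\lambda b+sc+s'd]=h_0+\lambda h_1+sh_2+s'h_3 .
\]
So the average of $\phi_y(E_yf[z])$ over these points has expectation greater than $\mu_y+2\eta$ and variance at most $1/(4Q^2)$. Chebyshev's inequality yields
\[
\Pr_\omega\big[E_yh_0+\lambda E_yh_1\notin B_y(h_2,h_3)\big]\le\frac1{4\eta^2Q^2}=\frac{q^2}{Q^2}.
\]
There are at most $qQ$ pairs $(y,\lambda)$. Hence, with probability at least $1-(q^3+2)/Q\ge1/2$, the tuple $\omega$ is a frame and \eqref{eq:contain} holds for every heavy $y$. In that case $f^\omega\in\mathcal C$. Now let $f$ be uniform as well. Then
\[
\tfrac12\,\mu(\mathcal H)\le\Pr_{f,\omega}[\omega\text{ is a frame and }f^\omega\in\mathcal C]\le\mu(\mathcal C),
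\]
where the last inequality holds because $f^\omega$ is uniform for each fixed frame.
\end{proof}

\subsection{Construction of the inner sampler}

\begin{defn}[inner sampler]
For $f\in(K[Y]_{<8k})^4$, $g=(g_1,g_2,g_3)\in(K[Y]_{<2k})^3$ and $y\in\F_q$, let
\[
\Inner((f,g),y)=E_yf[g(y)]=E_yf_0+\sum_{j=1}^3g_j(y)\,E_yf_j\ \in K^k .
\]
\end{defn}

\begin{thm}\label{thm:inner}
Over $\F_q$, the map $\Inner:\F_q^{456k}\times\F_q\to\F_q^{12k}$ has degree at most $2$ in $(f,g)$ and at most $10k$ in $y$. For every $\epsilon>0$ it is a strong
\[
\left(\epsilon+\frac{33k}{q},\ \Big(\frac{k}{\epsilon^2q}\Big)^k+4q^{-8k}\right)
\]
sampler.
\end{thm}

\begin{proof}
The pair $(f,g)$ has $32k+6k=38k$ coefficients in $K$, that is, $456k$ coordinates over $\F_q$. The degree bounds follow from the definition.

Fix tests $\phi_y$. By Lemma~\ref{lem:flats}, all but a $4q^{-8k}$ fraction of the $f$ satisfy
\[
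\big|\E_y\big[\E_z\phi_y(E_yf[z])-\mu(\phi_y)\big]\big|\le\frac{4r+1}{q}\le\frac{33k}{q}.
\]
Fix such an $f$. By interpolation, the values $g(y)$ for $y\in\F_q$ are uniform in $K^3$ and $2k$-wise independent. So the variables $X_y=\phi_y(E_yf[g(y)])$ are $2k$-wise independent, with $\E X_y=\E_z\phi_y(E_yf[z])$. Lemma~\ref{lem:tail} and the triangle inequality give the result.
\end{proof}

\section{Putting it together}\label{sec:together}

\begin{defn}
Let $m,k\ge1$ and $q>100k$. Take the outer sampler with $F=\F_{q^{3k}}$ and $\ell=\lceil m/(9k)\rceil$. Fix $\F_q$-linear identifications
\[
V\cong\F_q^{9k\ell},\qquad F^4\cong\F_q^{12k}\cong K^k,
\]
and let $\pi:V\to\F_q^m$ keep the first $m$ coordinates. Define
\[
\Samp_{m,k,q}((w,f,g),y)=\pi\Big(\Outer\big(w,\Inner((f,g),y)\big)\Big).
\]
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The first argument consists of $n=9k\ell+456k\le m+465k$ elements of $\F_q$. By Theorems~\ref{thm:outer} and~\ref{thm:inner}, the degree is at most $2\cdot10k=20k$ in $y$, and at most $1+2\cdot2=5$ in $(w,f,g)$. Since $k<q$, the fields $F$ and $K$ can be constructed in time $\mathrm{poly}(q)$, and exhaustive search finds $\zeta$ within the same bound. Evaluating the formulas then takes time $\mathrm{poly}(m,k,\log q)$.

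For the sampling property we may assume $\epsilon<1$ and $100k<\epsilon^2q$, since the claim is trivial otherwise. Then $33k/q<\epsilon/3$. Given tests $\phi_y$ on $\F_q^m$, define tests on $F^4$ by
\[
\psi_{w,y}(a)=\phi_y(\pi(\Outer(w,a))).
\]
The single test $\E_y[\phi_y\circ\pi]$ on $V$ has mean $\E_y\mu(\phi_y)$. Applying Theorem~\ref{thm:outer} to it gives
\[
\big|\E_y[\mu(\psi_{w,y})-\mu(\phi_y)]\big|\le\epsilon/3
\]
except with probability $1296/(\epsilon^2q^{3k})$ over $w$. For every fixed $w$, Theorem~\ref{thm:inner} with parameter $\epsilon/3$ gives
\[
\big|\E_y[\psi_{w,y}(\Inner((f,g),y))-\mu(\psi_{w,y})]\big|\le2\epsilon/3
\]
except with probability $(9k/(\epsilon^2q))^k+4q^{-8k}$ over $(f,g)$. When both inequalities hold, the sampling error is at most $\epsilon$.

Put $\beta=(k/(\epsilon^2q))^k$. Since $\beta\ge\epsilon^{-2}q^{-k}$ and $q>100$, the total failure probability is at most
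\[
\frac{1296}{\epsilon^2q^{3k}}+9^k\beta+4q^{-8k}\le(9^k+2)\beta\le100^k\beta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\gamma\le1$ and $\log(1/\delta)\ge1$, we have $k\le(3/\gamma)\log(1/\delta)$. The hypothesis on $q$ therefore gives $100k/\epsilon^2\le q^{1/(1+\gamma)}$, and in particular $q>100k$. By Theorem~\ref{thm:general}, $\Samp_{m,k,q}$ has the stated degree and randomness, and its confidence error is at most
\[
\Big(\frac{100k}{\epsilon^2q}\Big)^k\le q^{-k\gamma/(1+\gamma)}\le\delta .\qedhere
\]
\end{proof}

\appendix

\section{Tail probability bounds}\label{app:tail}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $S=\sum_i(X_i-\E X_i)$. Each term in the expansion of $S^{2k}$ involves at most $2k$ of the variables. To compute $\E S^{2k}$ we may therefore assume full independence. Hoeffding's inequality then gives $\Pr[|S|>s]\le2e^{-2s^2/q}$, and so
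\[
\E S^{2k}\le2\int_0^\infty e^{-2u^{1/k}/q}\,du=2\,k!\,(q/2)^k\le(kq)^k .
\]
Markov's inequality for the original variables yields $\Pr[|S|>\epsilon q]\le(kq)^k/(\epsilon q)^{2k}$.
\end{proof}

\section{Omitted proofs}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $Z$ be irreducible, and let $G_1,\dots,G_s$ have degree at most $d$, where $d\ge1$. We claim that $Z\cap\{G_1=\dots=G_s=0\}$ is a union of irreducible varieties whose degrees sum to at most $d^{\dim Z}\deg Z$.

Start with the list consisting of $Z$, and process the $G_i$ in order. At step $i$, keep each member on which $G_i$ vanishes. Replace every other member by the components of its intersection with $\{G_i=0\}$. By (V2), the sum of $d^{\dim Z'}\deg Z'$ over the members $Z'$ never increases. This proves the claim.

Taking $Z=\overline L^{\,r}$ and $d=D$ expresses $X$ as a union of irreducible varieties $Z'$ with $\sum\deg Z'\le D^r$. Each has dimension at most $e$. Now apply the claim to each $Z'$ with the polynomials $W_i^{|L|}-W_i$, $1\le i\le r$, whose common zero set is $L^r$. This gives $|Z'\cap L^r|\le|L|^e\deg Z'$. Summing over $Z'$ completes the proof.
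\end{proof}

\end{document}
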